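\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Unique Highest Trees of Random Mappings:\\ A Switching Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berlinkov showed by singularity analysis that two or more trees of a random mapping of $n$ elements tie for the greatest height with probability $\sqrt{\pi/8}\, n^{-1/2} + o(n^{-1/2})$. We derive this theorem from Cayley's forest formula and one bijection, which takes the roots of highest trees off their cycles. The proof is about a page long, uses no generating functions and no estimates for heights, and improves the error term to $\mathcal{O}(1/n)$. The same bijection gives short proofs of Berlinkov's theorems on the gap between the two highest $c$-branches and on the size of the crown. It also confirms the second term $-1/(2n)$ of the tie probability, which he observed numerically.
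\end{abstract}

\section{Introduction}

Let $g$ be drawn uniformly from the set $\Sigma_n$ of all mappings of $\{1, \dots, n\}$ to itself, and view it as the digraph with edges $x \to g(x)$. Erasing the edges that lie on cycles leaves a forest rooted at the cyclic vertices. Its components are the \emph{trees} of $g$.

The cyclic vertices have been well understood since Katz \cite{katz} and Harris \cite{harris}. Heights are harder, and the classical results of R\'enyi and Szekeres \cite{renyi} and of Flajolet and Odlyzko \cite{flajolet} rest on the iteration of a generating function near its singularity. Berlinkov \cite{berlinkov} refined that analysis to find the probability that several trees of $g$ tie for the greatest height. We show that this probability is determined, up to $\mathcal{O}(1/n)$, by the distribution of the number $K$ of cyclic vertices.

\paragraph{Results.} Theorem~\ref{th_main} says that for every $n \ge 2$ the probability of a tie is within $3/(2n)$ of $\frac12 \EE[1/K]$. This contains the main theorem of \cite{berlinkov} and gives the error bound $\mathcal{O}(1/n)$, which was left open there. We then recover the other two results of that paper, which concern the subtrees rooted at distance $c$ from the cycles (Theorems~\ref{th_gap} and~\ref{th_crown}). Proposition~\ref{prop:second} gives the second term of the tie probability.

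\paragraph{Method.} If the root of a highest tree is not a fixed point, we let its cycle skip it. The tree then hangs from the next cyclic vertex and is strictly higher than every other subtree hanging from a cycle, so the operation can be undone. Counting in both directions gives two exact identities. Skipping two roots at once shows that ties among three or more trees are negligible, and the theorem follows.

\paragraph{Motivation.} A letter with a unique highest tree is the key object in Trahtman's solution of the Road Coloring Problem \cite{trahtman}. Berlinkov \cite{sync} used the case $c = 1$ of Theorem~\ref{th_crown} to prove Cameron's conjecture that a random automaton with $n$ states and two letters fails to be synchronizing with probability $\Theta(1/n)$. That ingredient now has an elementary proof.

\paragraph{Earlier proofs.} The leading terms in Theorems~\ref{th_main} and~\ref{th_gap}, the statement of Theorem~\ref{th_crown}, and the notions of branch, gap and crown are due to Berlinkov. Versions 1--7 of \cite{berlinkov} used branching processes and gave a constant that was later corrected. The current version contains the only previous proof known to us. It estimates the generating functions of trees of height at most $h$ in a complex domain, uniformly in $h$, and then applies a transfer theorem. None of its results is used in our proofs. The idea of redirecting the cycle edge that enters the root of a highest tree appears in an existence argument of Trahtman \cite[proof of Lemma~7]{trahtman}. We choose the new endpoint so that the operation is invertible, and then count as in the switching method (see, e.g., \cite{mckay}).

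\paragraph{Organization.} Sections~\ref{sec:prelim} and~\ref{sec:tree} contain the whole proof of the main theorem. Section~\ref{sec:branches} deals with gaps and crowns, and Section~\ref{sec:num} gives numerical checks. The second term is computed in Appendix~\ref{app:second}.

\section{Combinatorial Preliminaries}
\label{sec:prelim}

We assume $n \ge 2$ and write $\EE[U; A]$ for $\EE[U \one_A]$. The \emph{depth} of a vertex is its distance to the cycles, and \emph{level} $l$ is the set of vertices of depth $l$. A \emph{$c$-branch} is a vertex of depth $c$ together with all its descendants in the forest of $g$; thus the $0$-branches are the trees. Two symmetries are immediate from the uniformity of $g$.
\begin{itemize}
\item[(U1)] Given its forest, $g$ acts on the $K$ roots as a uniform permutation.
\item[(U2)] Given the levels and the values of $g$ outside level $l+1$, the images of the vertices of level $l+1$ are independent and uniform in level $l$.
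\end{itemize}
By Cayley's formula \cite{moon}, there are $k n^{n-k-1}$ forests on $n$ labelled vertices with $k$ prescribed roots. Multiplying by $\binom{n}{k} k! / n^n$ gives the classical distribution
\begin{equation}\label{eq:K}
\PP(K = k) = \frac{k}{n} \prod_{i=1}^{k-1} \Bigl( 1 - \frac{i}{n} \Bigr).
\end{equation}
Since $e^{-x}(1 - x^2) \le 1 - x \le e^{-x}$ on $[0,1]$, the product lies between $e^{-k(k-1)/(2n)} (1 - k^3/n^2)$ and $e^{-k(k-1)/(2n)}$. Summing over $k$ and comparing with the Gaussian integral, we get
\begin{equation}\label{eq:mu}
\mu_n := \EE[1/K] = \sqrt{\frac{\pi}{2}}\; n^{-1/2} + \mathcal{O}(1/n).
\end{equation}
By (U1), $\mu_n$ is also the probability that $g$ is connected, the quantity computed in \cite{katz}.

\section{The Unique Highest Tree}
\label{sec:tree}

\begin{theorem}\label{th_main}
Let $p_n$ be the probability that a random $g \in \Sigma_n$ has more than one highest tree. Then
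\[
-\frac{3}{n} \le 2 p_n - \mu_n \le \frac{1}{n} \qquad (n \ge 2).
\]
In particular, the highest tree is unique with probability $1 - \sqrt{\frac{\pi}{8}}\, n^{-1/2} + \mathcal{O}(1/n)$.
\end{theorem}

Let $X$ be the number of highest trees and $Y$ the number of highest $1$-branches. A permutation has $X = n$ and $Y = 0$. In any other mapping the highest trees are those that contain a highest $1$-branch, so $1 \le X \le Y$.

\subsection{The switching}

Call a non-empty set $S$ of roots of highest trees \emph{free} if $g(S) \cap S = \emptyset$. Each $x$ in a free set lies on a cycle as $u \to x \to v$ with $u, v \notin S$ (possibly $u = v$). Let $g_S$ be the mapping obtained by replacing the edge $u \to x$ with $u \to v$ for every $x \in S$.

\begin{lemma}[Switching]\label{lem:switch}
Let $k, s \ge 1$. The map $(g, S) \mapsto g_S$ is a bijection from the pairs in which $g$ has $k+s$ cyclic vertices and $S$ is a free set of size $s$ onto the mappings with $K = k$ and $X = Y = s$.
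\end{lemma}

\begin{proof}
Let $h$ be the greatest height of a tree of $g$. The switching removes exactly the vertices of $S$ from the cycles. Their trees become $1$-branches of height $h$, attached to distinct cyclic vertices. Every other $1$-branch of $g_S$ is a $1$-branch of $g$ and has height less than $h$. Hence $g_S$ has $X = Y = s$, and $S$ is the set of roots of its highest $1$-branches.

Conversely, let $f$ have $X = Y = s$, and let $S$ be the set of roots of its highest $1$-branches, of height $h$. As $X = Y$, the cyclic vertices $f(x)$, $x \in S$, are distinct. For each $x \in S$, redirect to $x$ the cycle edge that enters $f(x)$. The highest $1$-branches become trees of height $h$, all other trees now have height at most $h$, and $S$ is free. The two operations undo each other.
\end{proof}

Let $q_s(k)$ be the probability that a uniform permutation of $k$ points maps a given $s$-set into its complement, with $q_s(k) = 0$ for $k < s$. Then $q_1(k) = 1 - 1/k$, and $q_s(k) \ge 1 - s^2/k$ by the union bound. By (U1), the expected number of free $s$-sets given the forest is $\binom{X}{s} q_s(K)$. Hence Lemma~\ref{lem:switch}, first for $s = 1$ and then summed over $k$ for general $s$, gives
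\begin{align}
\PP(Y = 1,\ K = k) &= \frac{k}{k+1}\, \EE[X;\ K = k+1] \qquad (k \ge 1), \label{eq:one}\\
\PP(X = Y = s) &= \EE\Bigl[ \binom{X}{s} q_s(K) \Bigr] \qquad (s \ge 1). \label{eq:many}
\end{align}

\subsection{Proof of Theorem~\ref{th_main}}

Put $a := \EE[(X-1)/K] \ge 0$ and $b := \EE[1/K;\ Y \ne 1] \ge 0$. Summing \eqref{eq:one} over $k$ gives $\PP(Y = 1) = \EE[X] - \EE[X/K]$, that is,
\begin{equation}\label{eq:key}
\EE[X - 1] + \PP(Y \ne 1) = \mu_n + a .
\end{equation}
Dividing \eqref{eq:one} by $k$ before summing gives $\mu_n - b = \EE[X/K;\ K \ge 2] = \mu_n + a - \PP(K = 1)$, that is,
\begin{equation}\label{eq:ab}
a + b = \frac{1}{n} .
\end{equation}

It remains to see that both terms on the left of \eqref{eq:key} are close to $p_n = \PP(X \ge 2)$. By \eqref{eq:many} with $s = 2$ and $\binom{X}{2} \ge X - 1$,
\[
p_n \ge \PP(X = Y = 2) \ge \EE[(X-1)\, q_2(K)] \ge \EE[(X-1)(1 - 4/K)],
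\]
and therefore
\begin{equation}\label{eq:X}
p_n \le \EE[X - 1] \le p_n + 4a .
\end{equation}
The event $Y \ne 1$ is the disjoint union of $\{X \ge 2\}$ and $\{X = 1,\ Y \ge 2\}$. By (U2), two given $1$-branches are attached to the same cyclic vertex with probability $1/K$, so the second event has probability at most $b$. Thus
\begin{equation}\label{eq:Y}
p_n \le \PP(Y \ne 1) \le p_n + b .
\end{equation}
Adding \eqref{eq:X} and \eqref{eq:Y} and using \eqref{eq:key}, we obtain $-3a - b \le 2p_n - \mu_n \le a$. Now \eqref{eq:ab} and \eqref{eq:mu} finish the proof. \qed

\section{Extension to $c$-Branches and Crowns}
\label{sec:branches}

Let $Z_l$ be the size of level $l$, let $M_l := Z_l + Z_{l+1} + \cdots$, and let $\rho_l := Z_l / M_l$. Thus $Z_0 = K$ and $M_0 = n$. A fraction with denominator $0$ is read as $0$. We write $\mathcal{F}_l$ for the $\sigma$-field generated by $Z_0, \dots, Z_l$. Replacing the forest of $l$-branches by another forest with the same vertices and roots does not change $Z_0, \dots, Z_l$. This gives a third symmetry.
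\begin{itemize}
\item[(U3)] Given $\mathcal{F}_l$, the $l$-branches form a uniform forest with $M_l$ vertices and $Z_l$ roots. Up to labelling, it is distributed as the forest of a random mapping of $M_l$ elements conditioned to have $Z_l$ cyclic vertices.
\end{itemize}
We shall also use that, for every fixed $d$,
\begin{equation}\label{eq:mass}
\PP(M_d < n/2) = \mathcal{O}(n^{-2}).
\end{equation}
Indeed, $\PP(K > n^{2/3}) = \mathcal{O}(n^{-2})$ by \eqref{eq:K}, and some vertex has at least $D := \lceil \ln n \rceil$ preimages with probability at most $n/D! = \mathcal{O}(n^{-2})$. Outside these two events $n - M_d \le d D^d n^{2/3} = o(n)$.

\subsection{Branches and gaps}

\begin{definition}
The \emph{top $j$ levels} are the $j$ non-empty levels of greatest depth. The \emph{$c$-gap} $G_c$ is the largest $j \ge 0$ such that the top $j$ levels lie in a single $c$-branch, with $G_c = 0$ if there is no $c$-branch.
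\end{definition}

Clearly $G_0 \ge G_1 \ge \cdots$. If there are at least two $c$-branches, $G_c$ is the difference between the heights of the two highest, and a tie means $G_c = 0$. If there is exactly one, \cite{berlinkov} takes the gap to be infinite. This convention affects the event $G_c < j$ only when $M_{c+j} = 0$, so by \eqref{eq:mass} Theorem~\ref{th_gap} below holds under either definition.

Suppose that $g$ has a unique highest tree whose root $x$ is not a fixed point, and put $\sigma(g) := g_{\{x\}}$. The switching raises all depths in this tree by one and preserves the other depths, so
\begin{equation}\label{eq:shift}
G_1(\sigma(g)) = G_0(g) + 1 .
\end{equation}
Hence Lemma~\ref{lem:switch} and (U1) give
\begin{equation}\label{eq:gap}
\PP(G_1 \ge j+1,\ K = k) = \frac{k}{k+1}\, \PP(G_0 \ge j,\ K = k+1) \qquad (j, k \ge 1).
\end{equation}
For $j = 0$ the left side is at least the right side, by \eqref{eq:one}.

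\begin{lemma}\label{lem:gap}
Let $c \ge 0$ and $j \ge 1$. On the event $Z_c \ge 1$,
\begin{enumerate}
\item $\PP(G_{c+1} < j \mid \mathcal{F}_c) \le j^2 \rho_c$;
\item $\PP(G_c \ne G_{c+1} \mid \mathcal{F}_c, G_{c+1}) \le 1/Z_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (U3) it suffices to treat $c = 0$. Put $f_j(k) := \PP(G_1 < j \mid K = k)$, so that $f_0 = 0$. By \eqref{eq:K}, $\frac{k}{k+1} \PP(K = k+1) = (1 - \frac{k}{n}) \PP(K = k)$. Since $G_0 \ge G_1$, \eqref{eq:gap} yields
\[
1 - f_{j+1}(k) \ge \Bigl( 1 - \frac{k}{n} \Bigr) \bigl( 1 - f_j(k+1) \bigr) \ge 1 - \frac{k}{n} - f_j(k+1) \qquad (j \ge 0,\ k < n).
\]
Induction on $j$ gives $f_j(k) \le j(k+j-1)/n \le j^2 k/n$, the case $k = n$ being trivial.

(2) We may assume $Z_c \ge 2$. Condition as in (U2) with $l = c$. If $Z_{c+1} \le 1$, both gaps equal the number of non-empty levels of depth greater than $c$. Otherwise the top $G_{c+1} + 1$ levels meet two different $(c+1)$-branches. Fix two such branches. If $G_c > G_{c+1}$, their roots have the same image, and this has probability $1/Z_c$.
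\end{proof}

\subsection{Asymptotics of the gap}

\begin{theorem}\label{th_gap}
For fixed integers $c \ge 0$ and $j \ge 1$,
\[
\PP(G_c < j) = (2j - 1) \sqrt{\frac{\pi}{8}}\; n^{-1/2} + \mathcal{O}(1/n).
\]
Consequently $\PP(G_c = j) = \sqrt{\pi/2}\; n^{-1/2} + \mathcal{O}(1/n)$.
\end{theorem}

\begin{proof}
For fixed $l$, the two parts of Lemma~\ref{lem:gap} and \eqref{eq:mass} give
\[
\PP(G_{l+1} < j \le G_l) \le \EE[j^2 / M_l] = \mathcal{O}(1/n).
\]
So $\PP(G_c < j)$ does not depend on $c$, up to $\mathcal{O}(1/n)$. Summing \eqref{eq:gap} over $k$ and passing to complements, we get
\[
\PP(G_1 < j+1) = \PP(G_0 < j) + \mu_n - \EE[1/K;\ G_0 < j].
\]
The last expectation is at most $\EE[1/K;\ G_1 < j] \le j^2/n$ by Lemma~\ref{lem:gap}(1). Thus increasing $j$ by one adds $\mu_n + \mathcal{O}(1/n)$ to $\PP(G_c < j)$. The starting value $\PP(G_0 < 1) = \mu_n/2 + \mathcal{O}(1/n)$ is given by Theorem~\ref{th_main}.
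\end{proof}

\subsection{Crown size}

\begin{definition}
The \emph{$c$-crown} $H$ is the union of the top $G_c$ levels, that is, the part of the highest $c$-branch that rises above all other $c$-branches. Its \emph{roots} are its vertices of least depth, and $r$ is their number ($r = 0$ if $G_c = 0$).
\end{definition}

\begin{theorem}\label{th_crown}
For fixed $c \ge 0$ and $\alpha > 1$, the $c$-crown satisfies $|H| > \alpha r > 0$ with probability $1 - \Theta(n^{-1/2})$.
\end{theorem}

If the roots of the crown form level $l$, then $|H| \le \alpha r$ means $\rho_l \ge 1/\alpha$. The next lemma shows that there are few such levels on average.

\begin{lemma}\label{lem:levels}
We have $\EE[M_l / Z_l] \le n \mu_n$ for all $l$, and $\EE\bigl[ \sum_l \rho_l^3 \bigm| K \bigr] \le 2 K^2 n^{-3/2} + 18$.
\end{lemma}

\begin{proof}
Condition on $\mathcal{F}_l$, and suppose that $Z_l = k$ and $M_{l+1} = m \ge 1$. Of the $k(m+k)^{m-1}$ forests in (U3), exactly $\binom{m}{i} k^i \cdot i\, m^{m-i-1}$ have $Z_{l+1} = i$. Hence $Z_{l+1} - 1$ is binomial with parameters $m - 1$ and $\rho_l = k/(m+k)$, and
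\[
\EE[1/Z_{l+1} \mid \mathcal{F}_l] = \frac{1 - (1 - \rho_l)^m}{m \rho_l}, \qquad \EE[(Z_{l+1} - 1)(Z_{l+1} - 2) \mid \mathcal{F}_l] \le m^2 \rho_l^2 .
\]
The first formula gives $\EE[M_{l+1}/Z_{l+1} \mid \mathcal{F}_l] \le M_l/Z_l$, which also holds when $M_{l+1} = 0$. This proves the first claim.

Put $W_l := Z_l^2 / M_l^{3/2} = \rho_l^2 \sqrt{M_l}$ and $V_l := Z_l / M_l^{3/2}$. The second formula gives
\[
\EE[W_{l+1} - 3 V_{l+1} \mid \mathcal{F}_l] \le \rho_l^2 \sqrt{M_{l+1}} = W_l \sqrt{1 - \rho_l} \le W_l - \tfrac12 \rho_l^3 ,
\]
again including the case $M_{l+1} = 0$. Take expectations given $K$ and sum over $0 \le l < n$. The second claim follows, since $W_0 = K^2 n^{-3/2}$, $W_n = 0$ and
\[
\sum_l V_l \le \sum_l \ \sum_{M_{l+1} < i \le M_l} i^{-3/2} = \sum_{i=1}^{n} i^{-3/2} < 3 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_crown}]
The crown is empty when $G_0 = 0$, so the failure probability is at least $p_n$. For the upper bound we may take $c = 0$, because Lemmas~\ref{lem:gap}(2) and~\ref{lem:levels} give
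\[
\PP(G_c \ne G_0) \le \PP(M_c < n/2) + \sum_{l < c} \EE[1/Z_l;\ M_l \ge n/2] \le \mathcal{O}(n^{-2}) + 2c\, \mu_n .
\]
By Theorem~\ref{th_main}, it remains to bound the probability of the set $\mathcal{S}$ of mappings with $X = 1$ whose $0$-crown satisfies $|H| \le \alpha r$.

The map $\sigma$ is injective, preserves the property $X = 1$, and decreases $K$. It therefore splits the mappings with $X = 1$ into disjoint chains $g, \sigma(g), \sigma^2(g), \dots$, each ending in a mapping $g^*$ whose highest tree is rooted at a fixed point. By \eqref{eq:shift} and $G_0 \ge G_1$, the gap $G_0$ increases strictly along a chain. The top $G_0(g)$ levels of $g$ are, as sets of vertices, also the top $G_0(g)$ levels of $\sigma(g)$, and hence of $g^*$. So for each member $g \in \mathcal{S}$ of the chain, the $G_0(g)$-th level from the top of $g^*$ has $\rho_l \ge 1/\alpha$, and different members give different levels. The chain thus contains at most $\alpha^3 \sum_l \rho_l(g^*)^3$ members of $\mathcal{S}$.

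Now sum over all $g^*$. By (U1), given a forest with $X = 1$, the root of its highest tree is a fixed point with probability $1/K$. Lemma~\ref{lem:levels} and $K \le n$ yield
\[
\PP(\mathcal{S}) \le \alpha^3\, \EE\Bigl[ \frac{1}{K} \sum_l \rho_l^3 \Bigr] \le \alpha^3 \bigl( 2 n^{-1/2} + 18 \mu_n \bigr) = \mathcal{O}(n^{-1/2}). \qedhere
\]
\end{proof}

\section{Numerical Checks}
\label{sec:num}

The identities of Section~\ref{sec:tree} are exact, so they can be tested by hand. Table~\ref{tab:four} classifies the $256$ mappings of four elements. In units of $1/256$ we find $\EE[X-1] = 96$, $\PP(Y \ne 1) = 76$, $\mu_4 = 142$, $a = 30$ and $b = 34$. Thus \eqref{eq:key} reads $96 + 76 = 142 + 30$, and \eqref{eq:ab} reads $30 + 34 = 64$.

\begin{table}[htbp]
\centering
\caption{The mappings of four elements.}
\label{tab:four}
\begin{tabular}{lccccccc}
\hline
$K$ & 1 & 1 & 2 & 2 & 2 & 3 & 4 \\
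$X$ & 1 & 1 & 1 & 1 & 2 & 1 & 4 \\
$Y$ & 1 & 3 & 1 & 2 & 2 & 1 & 0 \\ \hline
number of mappings & 60 & 4 & 48 & 24 & 24 & 72 & 24 \\ \hline
\end{tabular}
\end{table}

For $n = 100$, $1{,}000$ and $25{,}000$, the values of $n \bigl( p_n - \sqrt{\pi/(8n)} \bigr)$ reported in \cite[Table~1]{berlinkov} are $-0.4661$, $-0.4887$ and $-0.4978$. They agree with the limit $-1/2$ of Proposition~\ref{prop:second}.

\section{Conclusion}

Up to $\mathcal{O}(1/n)$, a tie for the highest tree is half as likely as connectedness, and each fixed positive gap is as likely as connectedness. Both facts come from the same switching, and the constant $\sqrt{\pi/8}$ enters only through the Gaussian integral in \eqref{eq:mu}. Like the proof in \cite{berlinkov}, ours gives only the order of the failure probability for the crown and leaves its constant open.

\appendix

\section{The Second Term}
\label{app:second}

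This refinement is not needed for Theorems~\ref{th_main}--\ref{th_crown}. By \eqref{eq:K}, $n \mu_n$ is Ramanujan's function $Q(n)$, and we use its expansion $Q(n) = \sqrt{\pi n/2} - \frac13 + o(1)$ \cite[Section~1.2.11.3]{knuth}.

\begin{proposition}\label{prop:second}
We have $p_n = \sqrt{\frac{\pi}{8}}\, n^{-1/2} - \frac{1}{2n} + o(1/n)$.
\end{proposition}

\begin{proof}
Let $n \ge 3$, and write $\doteq$ for equality up to $o(1/n)$. We evaluate the errors in \eqref{eq:X} and \eqref{eq:Y}.

\emph{Step 1: negligible terms.} Lemma~\ref{lem:gap}(1) and \eqref{eq:K} give
\begin{equation}\label{eq:smallK}
\PP(Y \ne 1,\ K = k) \le k^2/n^2 .
\end{equation}
If $0 \le U \le K \one_{\{Y \ne 1\}}$, then $\EE[U/K] \le \EE[U]/L + L^3/n^2$ for every $L \ge 1$. For such $U$, therefore,
\begin{equation}\label{eq:gain}
\EE[U] = \mathcal{O}(1/n) \quad \text{implies} \quad \EE[U/K] \doteq 0 .
\end{equation}
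By \eqref{eq:ab}--\eqref{eq:Y}, $\EE[(X-2)^+] = \EE[X-1] - p_n \le 4/n$ and $\PP(X = 1,\ Y \ne 1) \le 1/n$. Applying (U2) to three highest $1$-branches gives
\begin{equation}\label{eq:three}
\PP(X \le 2,\ Y \ge 3) \le 3\, \EE[1/K;\ Y \ge 3] \le 3/n ,
\end{equation}
so $\PP(Y \ge 3) \le 7/n$. Hence \eqref{eq:gain} applies to
\[
U := 2(X-2)^+ + \one_{\{X = 1,\, Y \ne 1\}} + \one_{\{Y \ge 3\}}
\]
after division by $2$. In particular $\EE[1/K;\ X = 3] \doteq 0$, and the left side of \eqref{eq:three} is $o(1/n)$. Any two of the variables $X - 1$, $\one_{\{Y \ne 1\}}$, $\one_{\{X = 2\}}$ and $\one_{\{Y = 2\}}$ differ by at most $U$. With \eqref{eq:ab} this gives
\[
a \doteq b \doteq \EE[1/K;\ X = 2] \doteq \EE[1/K;\ Y = 2] \doteq \frac{1}{2n} .
\]

\emph{Step 2: the error in \eqref{eq:Y}.} By Step~1 and (U2),
\[
\PP(Y \ne 1) - p_n \doteq \PP(X = 1,\ Y = 2) = \EE[1/K;\ Y = 2] \doteq \frac{1}{2n} .
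\]

\emph{Step 3: the error in \eqref{eq:X}.} By \eqref{eq:many} with $s = 3$,
\[
\EE\Bigl[ \binom{X}{3} q_3(K);\ X \ge 4 \Bigr] \le \EE[1 - q_3(K);\ X = 3] \le 9\, \EE[1/K;\ X = 3] \doteq 0 .
\]
We have $q_3(K) \ge 1/2$ for $K \ge 18$, and \eqref{eq:smallK} covers $K < 18$. Hence $\EE\bigl[ \binom{X}{3};\ X \ge 4 \bigr] \doteq 0$, and the same holds with $\binom{X}{2}$ or $X$ in place of $\binom{X}{3}$. Now \eqref{eq:many} with $s = 2$ gives
\[
\PP(X = 2) \doteq \PP(X = Y = 2) \doteq \EE[q_2(K);\ X = 2] + 3\, \PP(X = 3).
\]
For $k \ge 2$ we have $q_2(k) = \frac{(k-2)(k-3)}{k(k-1)} = 1 - 4/k + \mathcal{O}(k^{-2})$, and $\EE[K^{-2};\ X = 2] \doteq 0$ by \eqref{eq:gain}. Therefore
\[
\EE[X - 1] - p_n \doteq \PP(X = 3) \doteq \frac43\, \EE[1/K;\ X = 2] \doteq \frac{2}{3n} .
\]

Substituting in \eqref{eq:key}, we obtain $2 p_n + \frac{2}{3n} + \frac{1}{2n} \doteq \mu_n + \frac{1}{2n}$. Hence $2 p_n \doteq \sqrt{\pi/(2n)} - 1/n$.
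\end{proof}

\end{document}
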